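\documentclass[11pt]{llncs}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Exact Online Load Balancing: Reassignment Lower Bounds beyond the Offline Barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
In exact online load balancing, $n$ clients arrive one at a time, each with a set of admissible servers. The algorithm must keep the maximum load at its optimum and pays for every reassignment. If the final optimum is $L$, Bernstein, Holm and Rotenberg showed that $O(nL\log^2 n)$ reassignments suffice and that $\Omega(nL)$ can be necessary. Their lower bound is tight for algorithms that know the future. We prove that online algorithms cannot attain it for any $L=o(n^{1/3})$, even with randomization against an oblivious adversary. They need $\Omega(nL\log n/\log(L\log n))$ reassignments, and for $L\le n^{1/3-\varepsilon}$ they also need $\Omega(nL\sqrt{\log n})$. For polylogarithmic $L$ this narrows the gap to $O(\log n\log\log n)$. We extend the first bound to fixed capacities: with $m$ servers, even a fractional algorithm needs $\Omega(\log m/\log\log m)$ amortized recourse, however large the capacities are.
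\end{abstract}

\section{Introduction}\label{s:intro}
Consider a set of servers and a stream of clients, where each client can use only some of the servers. If assignments are permanent, an early mistake cannot be repaired, and the maximum load may end up far above the optimum. If clients may be moved, the optimum can be kept at all times. The question is then how many moves this takes.

There are two reasons to move a client. First, the optimum may increase, and an assignment that was forced before may become infeasible. Second, the algorithm may have guessed the future wrongly. The first reason accounts for at most $nL$ moves, where $n$ is the number of clients and $L$ is the final optimum. Indeed, whenever the optimum increases, an algorithm that knows the input can switch to an optimal assignment of the longest prefix with the new optimum. This paper is about the cost of the second reason. We begin with the earlier work.

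\subsubsection{Matching with replacements}
The case $L=1$ is online bipartite matching with replacements. Grove, Kao, Krishnan and Vitter \cite{GKKV} proved that it needs $\Omega(n\log n)$ moves. Chaudhuri, Daskalakis, Kleinberg and Lin \cite{CDKL} matched this bound for forests and for random arrival order. For general graphs, Bosek, Leniowski, Sankowski and Zych \cite{BLSZ} obtained $O(n^{3/2})$, and Bernstein, Holm and Rotenberg \cite{BHR} obtained $O(n\log^2 n)$. The classical lower bound moves single clients along long paths. It does not gain a factor of $L$ when each server holds $L$ clients.

\subsubsection{Exact load balancing}
For general $L$, the upper bound of \cite{BHR} is $O(n\min\{L\log^2 n,\sqrt n\log n\})$. The same paper proves a lower bound of $\Omega(nL)$ for $L$ up to a constant times $\sqrt n$. That lower bound also holds for algorithms that know the input, so by the observation above no argument of that kind can improve it. The best published lower bound that we know of is therefore $\Omega(nL+n\log n)$. It leaves open whether ignorance of the future costs more than a constant factor in the worst-case bound once $L\ge\log n$.

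\subsubsection{Approximate load balancing}
Far fewer moves suffice if the load need only be close to optimal. Gupta, Kumar and Stein \cite{GKS} keep it within a constant factor with $O(n)$ moves. Related results appear in \cite{BHR} and, for unrelated machines, in \cite{KLS}. Our bounds concern the exact problem.

\subsubsection{Our Contributions}
We show that $O(nL+n\log n)$ moves do not suffice. All the bounds below hold for randomized algorithms against an oblivious adversary.
\begin{enumerate}
\item For $n\ge 8L^2$ we prove a lower bound of $\Omega(nL\log n/\log(L\log n))$. The instance sweeps a high-dimensional grid in a random lexicographic order. Every corner of a grid cell except the last becomes unusable, and the last corner is disclosed one coordinate at a time.
\item When $L$ is a power of $n$, the first bound is only $\Omega(nL)$. A second construction, based on lattice vectors in convex position in the plane, gives $\Omega(nL\sqrt{\log(n/L^3)})$ once $n/L^3$ exceeds an absolute constant.
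\item With $m$ servers of any fixed common capacity, we prove an amortized bound of $\Omega(\log m/\log\log m)$ even for fractional algorithms. An algorithm that knows the input makes no moves at all in this setting.
\end{enumerate}
These results do not determine the optimal number of moves. A gap to $O(nL\log^2 n)$ remains, and we obtain no improvement for constant $L$ or for $L\ge n^{1/3}$.

Two ingredients come from earlier work. The idea of moving the same clients again after each increase of the optimum is from the lower bound of \cite{BHR}. The use of lattice vectors in convex position to force a unique solution goes back to Behrend \cite{Behrend}, and is familiar from lower bounds for shortcuts and distance preservers \cite{Hesse,CE}. What we add is a way to disclose the forced solution in stages, so that each stage moves a constant fraction of the clients.

\section{Preliminaries}\label{s:prelim}

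\subsection{Model}
There are $m$ servers, known in advance. The online problem is as follows.
\begin{enumerate}
\item Clients arrive one at a time, and each reveals its set of adjacent servers. We call a client \emph{pinned} if it has only one adjacent server.
\item The load of a server is the number of clients assigned to it. Let $\opt_t$ be the least possible maximum load for the first $t$ clients. After the $t$-th arrival, the algorithm must assign each of these clients to an adjacent server, with maximum load $\opt_t$.
\item The \emph{recourse} is the total number of times that a client changes its server.
\end{enumerate}
We construct finite distributions of inputs that do not depend on the algorithm, and bound the expected recourse of every deterministic algorithm. By averaging over its coins, every randomized algorithm then has at least this expected recourse on some fixed input. Logarithms are to base $2$, and $a^+=\max\{a,0\}$.

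\subsection{Gadgets}
Both constructions are stated in terms of a simpler game with unit capacities. A \emph{gadget} consists of
\begin{itemize}
\item a finite set $W$ of \emph{sites}, with a subset $\partial\subseteq W$ of \emph{boundary} sites;
\item $K$ \emph{movers}, each adjacent to a set of sites;
\item a random sequence $Z_1,\ldots,Z_T$ of disjoint, possibly empty, subsets of $\partial$.
\end{itemize}
The sites of $Z_t$ become \emph{blocked} in round $t$ and remain blocked. We require that, for every outcome, the movers can be matched to distinct adjacent sites outside $Z_1\cup\cdots\cup Z_T$.

A \emph{placement} $x$ distributes one unit of mass for each mover $a$ over its adjacent sites, so that every site $z$ has load $\sum_a x(a,z)\le 1$. A \emph{strategy} chooses placements $x^0,\ldots,x^T$, where $x^t$ is a function of $Z_1,\ldots,Z_t$ and puts no mass on these sets. Its cost is
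\[
\sum_{t=1}^T\sum_{a,z}\bigl(x^{t-1}(a,z)-x^t(a,z)\bigr)^+ .
\]
The gadget has \emph{strength} $\gamma$ if every strategy has expected cost at least $\gamma K$. For an integer $B\ge1$, its \emph{$B$-size} is $|W\setminus\partial|+B|\partial|$. This will be the number of servers needed to simulate it.

\section{Analysis of the recourse}\label{s:analysis}
The lower bounds rest on the following two lemmas.

\begin{lemma}\label{l:sweep}
For all integers $D,s\ge1$ there is a gadget of strength $D/2$ with
\[
K=s^D,\qquad |W|=(s+1)^D,\qquad |W\setminus\partial|=(s-1)^D .
\]
\end{lemma}

\begin{lemma}\label{l:plane}
For all integers $h,B\ge1$ there is a gadget of strength $3h/8$ with $K=256B^2\,4^{h^2+9h}$ movers and $B$-size at most $2K$.
\end{lemma}

They are proved in Sections \ref{s:sweep} and \ref{s:plane}. Here we take them as given and derive the main theorem. The link to load balancing is the next lemma.

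\begin{lemma}\label{l:reduction}
Let $L\ge1$ and $B=\lceil L/2\rceil$. Suppose that a gadget has $K$ movers, strength $\gamma$ and $B$-size $q\le4K$. For every $m\ge q$ there is a distribution of inputs with $m$ servers, $n=Lm$ clients and $\opt_n=L$, on which every online algorithm has expected recourse at least $\gamma nL/32$.
\end{lemma}
\begin{proof}
Represent each site of $W\setminus\partial$ by one \emph{inner} server, and each boundary site by $B$ \emph{outer} servers. Represent each mover by $B$ clients, adjacent to all servers of the sites adjacent to that mover. Take $k=\lfloor m/q\rfloor$ disjoint copies of this graph, and note that $k\ge m/(2q)\ge m/(8K)$.

The clients representing movers arrive first. Then there is one epoch for each $\ell=B,B+1,\ldots,L$. Epoch $\ell$ has two steps.
\begin{enumerate}
\item Pinned clients arrive until every inner server has exactly $\ell-B$ of them and every outer server has exactly $\ell-1$.
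\item The gadget is played on each copy in turn, with fresh randomness. When a site becomes blocked, one more pinned client arrives at each of its $B$ servers.
\end{enumerate}
At the end of epoch $\ell$, an inner server has $\ell-B$ pinned clients and an outer server has at most $\ell$. So step 1 of the next epoch can be carried out.

Suppose that every server has capacity $\ell$. During step 2, the servers of an unblocked site have room for exactly $B$ clients besides the pinned ones, and those of a blocked site have room for none. The matching required in the definition of a gadget therefore gives an assignment of maximum load at most $\ell$ at the end of the epoch. The optimum never decreases, so it is at most $\ell$ throughout the epoch. Hence the algorithm obeys these capacities throughout the epoch.

Fix one play and condition on all earlier plays. Let $B\,x^t(a,z)$ be the number of clients of mover $a$ that the algorithm has on the servers of site $z$ after round $t$, where $t=0$ refers to the start of the play. By the previous paragraph, $x^t$ is a placement that avoids the blocked sites. It is a function of $Z_1,\ldots,Z_t$. Thus the algorithm induces a strategy, and its recourse during the play is at least $B$ times the cost of that strategy. In expectation this is at least $\gamma KB$.

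There are $L-B+1\ge L/2$ epochs, each with $k$ plays. The total expected recourse is at least
\[
\frac L2\cdot\frac m{8K}\cdot\gamma K\cdot\frac L2=\frac{\gamma nL}{32}.
\]
Finally, fix an assignment of maximum load at most $L$, and add pinned clients until each of the $m$ servers has load exactly $L$ in it. The input then has $Lm$ clients and optimum $L$. \qed
\end{proof}

\begin{theorem}\label{t:main}
Let $L\ge1$, $m\ge8L$ and $n=Lm$. For every randomized online algorithm there is an input with $n$ clients and final optimum $L$ on which its expected recourse is
\[
\Omega\Bigl(nL\,\frac{\log n}{\log(L\log n)}\Bigr).
\]
If $n\ge2^{29}L^3$, there is also such an input on which its expected recourse is
\[
\Omega\Bigl(nL\sqrt{\log(n/L^3)}\Bigr).
\]
The implied constants are absolute.
\end{theorem}
\begin{proof}
Let $B=\lceil L/2\rceil$.
\begin{itemize}
\item Let $D$ be the largest integer with $4(2LD)^D\le m$. Then $1\le D\le\log m$. Apply Lemma \ref{l:sweep} with $s=2BD$. Since $|\partial|=(s+1)^D-(s-1)^D\le2D(s+1)^{D-1}$, we have
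\[
B|\partial|\le s(s+1)^{D-1}\le e^{D/s}s^D\le e^{1/2}K .
\]
So the $B$-size is at most $4K\le4(2LD)^D\le m$. Lemma \ref{l:reduction} gives expected recourse at least $nLD/64$. By the maximality of $D$,
\[
(D+1)\log\bigl(2L(D+1)\bigr)>\log(m/4).
\]
As $m\ge8$ and $m\le n\le m^2$, this gives $D=\Omega(\log n/\log(L\log n))$.

\item Let $h$ be the largest positive integer with $512L^2\,4^{h^2+9h}\le m$. It exists because $m\ge2^{29}L^2$. Since $m/L^2=n/L^3$, we have $h=\Omega(\sqrt{\log(n/L^3)})$. The gadget of Lemma \ref{l:plane} has $B$-size at most $2K\le m$. Lemma \ref{l:reduction} gives expected recourse at least $3nLh/256$. \qed
\end{itemize}
\end{proof}

\section{The sweep gadget}\label{s:sweep}
\subsubsection{Sketch}
This section proves Lemma \ref{l:sweep}. The sites are the points of a grid, and the movers are its cells. We visit the points in a random order, and block a point unless it is the last corner of some cell. The visited points then form a tight set, which no unfinished cell can use. Each cell is therefore confined to a face of dimension $D$, then $D-1$, and so on down to a single corner. Which half of the current face survives is decided only after the cell has been confined to that face.

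\subsection{Construction}
Let $W=\{0,\ldots,s\}^D$, and let $\partial$ consist of the points with some coordinate equal to $0$ or $s$. The movers are the cells $c\in\{1,\ldots,s\}^D$. A cell is adjacent to its \emph{corners}, the points of $\prod_{j=1}^D\{c_j-1,c_j\}$. The three counts in Lemma \ref{l:sweep} are immediate.

For a word $u\in\{0,\ldots,s\}^j$ with $0\le j\le D$, the \emph{block} $W_u$ is the set of points with prefix $u$. For each word $u$ of length less than $D$, draw an independent uniform sign $\sigma_u\in\{-1,+1\}$. If distinct points $v,v'$ have longest common prefix $u$, of length $j$, set
\[
v\prec v'\quad\Longleftrightarrow\quad\sigma_u\,(v'_{j+1}-v_{j+1})>0 .
\]
This is a lexicographic order in which each block chooses its own direction for the next coordinate. Every block is an interval of the order. Write $\lambda(c)$ for the last corner of the cell $c$.

\begin{lemma}\label{l:last}
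The map $\lambda$ is injective, and its image contains $W\setminus\partial$. Whether a point $v$ lies in the image depends only on the signs of the proper prefixes of $v$. Whether $\lambda(c)\in W_u$ depends only on the signs of the proper prefixes of $u$.
\end{lemma}
\begin{proof}
The point $v=\lambda(c)$ is computed one coordinate at a time. If $u=(v_1,\ldots,v_j)$, then
\begin{equation}\label{e:last}
v_{j+1}=\begin{cases}c_{j+1}&\text{if }\sigma_u=+1,\\ c_{j+1}-1&\text{if }\sigma_u=-1.\end{cases}
\end{equation}
This proves the last assertion. For any $v\in W$, the equations (\ref{e:last}) determine a unique integer vector $c$ from $v$ and the signs of its proper prefixes. So $\lambda$ is injective, and $v$ is in its image exactly when this vector lies in $\{1,\ldots,s\}^D$. That is always the case when $v\notin\partial$. \qed
\end{proof}

List the points as $v^1\prec\cdots\prec v^T$. Put $Z_t=\emptyset$ if $v^t$ is in the image of $\lambda$, and $Z_t=\{v^t\}$ otherwise. By Lemma \ref{l:last}, only boundary sites are blocked, and $\lambda$ matches the movers to distinct sites that are never blocked. So this is a gadget.

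\subsection{Forced moves}
Fix a strategy. Let $\tau(u)$ be the number of points that precede the block $W_u$.

\begin{lemma}\label{l:tight}
If $\lambda(c)\in W_u$, then $x^{\tau(u)}$ puts all the mass of $c$ in $W_u$.
\end{lemma}
\begin{proof}
Let $P$ be the set of points that precede $W_u$. After round $\tau(u)$, the unblocked points of $P$ are in bijection with the cells $c'$ that have $\lambda(c')\in P$. All corners of these cells lie in $P$, so these cells fill every unblocked point of $P$. The cell $c$ is not among them, and hence has no mass in $P$. No corner of $c$ comes after $W_u$, because its last corner lies in $W_u$. \qed
\end{proof}

We now finish the proof of Lemma \ref{l:sweep}. Fix a cell $c$. For $0\le j\le D$, let $u^j$ be the prefix of $\lambda(c)$ of length $j$. Then $\tau(u^0)\le\cdots\le\tau(u^D)$. Let $R_j$ be the cost incurred by $c$ in the rounds $t$ with $\tau(u^j)<t\le\tau(u^{j+1})$. We claim that $\mathbb E[R_j]\ge1/2$ for each $j<D$.

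Fix a word $u$ of length $j$, and condition on all signs except $\sigma_u$. By Lemma \ref{l:last}, this decides whether $u^j=u$. Suppose that it does hold. No point preceding $W_u$ has $u$ as a prefix. Hence the set of these points, their order, and which of them are blocked do not depend on $\sigma_u$. So the placement $x^{\tau(u)}$ is fixed by the conditioning.

By Lemma \ref{l:tight}, this placement splits the unit mass of $c$ between the two sub-blocks of $W_u$ whose next coordinate is $c_{j+1}-1$ or $c_{j+1}$. By (\ref{e:last}), each of the two is $W_{u^{j+1}}$ with probability $1/2$. By Lemma \ref{l:tight} again, the mass in the other one has been removed by round $\tau(u^{j+1})$. Its expectation is $1/2$, which proves the claim.

The $D$ ranges of rounds are disjoint. So each of the $K$ cells has expected cost at least $D/2$. \qed

\section{The planar gadget}\label{s:plane}
\subsubsection{Sketch}
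This section proves Lemma \ref{l:plane}. In the sweep gadget each forced move needs a new dimension, and so costs a factor of at least $L$ in size. Here we stay in two dimensions. The movers fill a square, and each can be displaced by any of $2^h$ vectors, which form a binary hierarchy of clusters. The proof has two steps.
\begin{enumerate}
\item We choose the vectors so that a linear function separates each cluster from all the other vectors, by a margin much larger than the radius of the cluster.
\item In round $j$ we block every site that is not close to the square shifted by a random cluster of depth $j$. This nearly determines the mean displacement, and the margin then forces most of the mass into that cluster.
\end{enumerate}

\subsection{Construction of the vectors}
Define
\[
\ell_{h+1}=1,\qquad \ell_j=4^{j+4}\ell_{j+1}\quad(1\le j\le h),\qquad r_j=2\ell_{j+1}\quad(0\le j\le h).
\]
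Then $\ell_1=2^{h^2+9h}$, and $4^{-j}\ell_j=128r_j$ for $j\ge1$. For a word $u\in\{-1,+1\}^j$ with $0\le j\le h$, write $u|i$ for its prefix of length $i$, and put
\[
\theta_u=\sum_{i=1}^j u_i4^{-i},\qquad
p_u=\sum_{i=1}^j u_i\,\ell_i\,\bigl(1,\theta_{u|(i-1)}\bigr),\qquad
\varphi_u(z)=z_2-\theta_uz_1 .
\]
Since $4^{i-1}$ divides $\ell_i$, we have $p_u\in\Z^2$. We use the maximum norm throughout. Since $|\theta_u|\le1/3$,
\begin{equation}\label{e:lip}
|\varphi_u(z)|\le\tfrac43\|z\| .
\end{equation}

\begin{lemma}\label{l:margin}
Let $u$ have length $j$, and let $w$ have length between $j$ and $h$.
\begin{enumerate}
\item If $w$ extends $u$, then $\|p_w-p_u\|\le r_j$.
\item If $w$ does not extend $u$, then $\varphi_u(p_w-p_u)\ge168r_j$.
\end{enumerate}
In particular, the vectors $p_w$ with $w\in\{-1,+1\}^h$ are distinct.
\end{lemma}
\begin{proof}
\begin{enumerate}
\item The $i$-th term of $p_w$ has norm $\ell_i$, and $\sum_{i>j}\ell_i\le2\ell_{j+1}$.
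\item Let $i\le j$ be the first position where $u$ and $w$ differ, and let $v=u|(i-1)$. Then $p_{w|i}-p_{u|i}=-2u_i\ell_i(1,\theta_v)$. Hence
\[
\varphi_u(p_{w|i}-p_{u|i})=2\ell_i\,u_i(\theta_u-\theta_v)
\ge2\ell_i\Bigl(4^{-i}-\frac{4^{-i}}3\Bigr)=\frac{512}3\,r_i .
\]
By the first part, $p_w-p_{w|i}$ and $p_u-p_{u|i}$ have norm at most $r_i$. So (\ref{e:lip}) gives
\[
\varphi_u(p_w-p_u)\ge\frac{512-8}3\,r_i=168r_i\ge168r_j .
\]
\end{enumerate}
\qed
\end{proof}

\subsection{Construction of the gadget}
Let $M=8Br_0=16B\ell_1$. The movers are the points of $Q=\{1,\ldots,M\}^2$, so $K=M^2=256B^2\,4^{h^2+9h}$. For a word $u$ of length $j$, let
\[
S_u=p_u+\{1-r_j,\ldots,M+r_j\}^2 .
\]
The set of sites is $W=S_\emptyset$. A mover $a$ is adjacent to the sites $a+p_w$ with $w\in\{-1,+1\}^h$. These lie in $W$ by Lemma \ref{l:margin}. Since $\ell_j+r_j\le r_{j-1}$, the squares are nested: $S_u\subseteq S_{u|(j-1)}$ for $j\ge1$.

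Draw $\sigma\in\{-1,+1\}^h$ uniformly, and put
\[
Z_j=S_{\sigma|(j-1)}\setminus S_{\sigma|j}\qquad(1\le j\le h).
\]
After round $j$ the unblocked sites are exactly those of $S_{\sigma|j}$. The map $a\mapsto a+p_\sigma$ matches the movers to distinct sites that are never blocked.

Every $p_u$ has norm at most $r_0$, so the square $\{r_0+1,\ldots,M-r_0\}^2$ lies in every $S_u$. Let $\partial$ be its complement in $W$. Then only boundary sites are blocked, and
\[
B|\partial|=B\bigl((M+2r_0)^2-(M-2r_0)^2\bigr)=8BMr_0=K .
\]
Also $|W\setminus\partial|\le K$. So this is a gadget of $B$-size at most $2K$.

\subsection{Forced moves}
For a placement $x$, let $\mu_x(u)$ be the fraction of the total mass that lies on pairs $(a,a+p_w)$ with $w$ extending $u$.

\begin{lemma}\label{l:mean}
If a placement $x$ uses only sites of $S_u$, then $\mu_x(u)\ge7/8$.
\end{lemma}
\begin{proof}
Let $u$ have length $j$, and write $r=r_j$, so that $r\le M/8$. Let $y(z)$ be the load of site $z$, and let $y^*$ be the indicator function of $Q+p_u$. We estimate
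\[
\Delta=\sum_{z\in S_u}\bigl(y(z)-y^*(z)\bigr)\varphi_u(z)
\]
in two ways.

Both $y$ and $y^*$ have total mass $M^2$, and $y\le1$. So the positive and negative parts of $y-y^*$ have equal mass, which is at most
\[
|S_u|-M^2=4r(M+r)\le5Mr .
\]
By (\ref{e:lip}), two values of $\varphi_u$ on $S_u$ differ by at most $\frac43(M+2r)\le2M$. Hence $\Delta\le10M^2r$.

On the other hand, $\varphi_u$ is linear and each mover has unit mass, so
\[
\Delta=\sum_{a\in Q}\ \sum_{w\in\{-1,+1\}^h}x(a,a+p_w)\,\varphi_u(p_w-p_u).
\]
Lemma \ref{l:margin} and (\ref{e:lip}) give $\Delta\ge M^2r\bigl(168(1-\mu_x(u))-\frac43\bigr)$. Comparing the two bounds, $1-\mu_x(u)\le34/504<1/8$. \qed
\end{proof}

We now finish the proof of Lemma \ref{l:plane}. Fix a strategy and a round $j$, and let $u=\sigma|j$. The cost of the round is at least the decrease in the mass on pairs whose word does not extend $u$. This decrease is
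\[
K\bigl(\mu_{x^j}(u)-\mu_{x^{j-1}}(u)\bigr).
\]
By Lemma \ref{l:mean}, $\mu_{x^j}(u)\ge7/8$. The placement $x^{j-1}$ is determined by $\sigma|(j-1)$. The two possible values of $u$ are then equally likely, and their values of $\mu_{x^{j-1}}$ sum to at most $1$. So $\mathbb E[\mu_{x^{j-1}}(u)]\le1/2$. Each of the $h$ rounds therefore has expected cost at least $3K/8$. \qed

\section{Extending to fixed capacities and fractional assignments}\label{s:extension}
Suppose now that every server has the same fixed capacity $B$, and that all the clients can be served. A fractional algorithm may split a client among its adjacent servers, and it pays the total mass that it moves. Integral algorithms are a special case.

\begin{theorem}\label{t:fractional}
Let $B\ge1$ and $m\ge2$, and let $D$ be the largest integer with $(D+1)^D\le m$. There is a distribution of feasible inputs with $m$ servers of capacity $B$ and $n=Bm$ clients, on which every online fractional algorithm has expected recourse at least $nD/(4e)$. Thus its amortized recourse is $\Omega(\log m/\log\log m)$, uniformly in $B$.
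\end{theorem}
\begin{proof}
Use the gadget of Lemma \ref{l:sweep} with $s=D$. Represent each site by one server and each mover by $B$ clients. To block a site, let $B$ pinned clients arrive at its server. Take $\lfloor m/(D+1)^D\rfloor\ge m/(2(D+1)^D)$ disjoint copies. The clients representing movers arrive first, and the copies are then played in turn with independent randomness. At the end, add pinned clients to fill the capacity left free by some feasible integral assignment.

Condition on the earlier plays. Averaging the algorithm's assignment over the $B$ clients of each mover gives a strategy for the current play. Since $(\cdot)^+$ is subadditive, the algorithm pays at least $B$ times the cost of this strategy. The total expected recourse is therefore at least
\[
\frac m{2(D+1)^D}\cdot BD^D\cdot\frac D2\ \ge\ \frac{nD}{4e}.
\]
Finally, $(D+2)^{D+1}>m$ gives $D=\Omega(\log m/\log\log m)$. \qed
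\end{proof}

\end{document}
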